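\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\PG}{\mathrm{PG}}
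\newcommand{\AG}{\mathrm{AG}}

\begin{document}

\title{\textbf{Hadamard designs and Hadamard matrices of\\ polynomial size with a prescribed automorphism group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Merchant says that every finite group $G$ is the full automorphism group of a Hadamard design, whose number of points is exponential in $|G|$. We show that polynomially many points suffice, even for the classical parameters. There is an absolute constant $c$ such that, for every $t\geq c\log_2(2|G|)$, the group $G$ is the full automorphism group of a symmetric design with the parameters of $\PG(t-1,2)$ and of an affine design with the parameters of $\AG(t,2)$. As a bound in terms of $|G|$, this is optimal up to the value of $c$. The proof rests on a tiling of a square array by weighing matrices, which lets an arbitrary group act on a small Hadamard matrix whose order is a power of two. We also characterize the automorphism groups of Hadamard matrices, or equivalently of binary Hadamard codes. They are exactly the finite groups $E$ with a central involution, and each of them occurs in an order $O(|E|^6)$.
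\end{abstract}

\section{Introduction}\label{sec:intro}

A weighing matrix of weight $w\geq1$ is a square matrix $W$ with entries in $\{0,1,-1\}$ such that $WW^T=wI$. It is a Hadamard matrix if it has no zero entries. We call $h$ a Hadamard order if there is a Hadamard matrix of order $h$. For a power of two $n$, the Sylvester matrix $S_n$ is the Kronecker power of order $n$ of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. An automorphism of a Hadamard matrix $H$ is a pair $(P,Q)$ of signed permutation matrices with $PHQ^T=H$. These pairs form a group $\Aut(H)$, which is also the automorphism group of the binary Hadamard code given by $H$. The pair $(-I,-I)$ is a central involution of this group, and we denote it by $-1$. If $\Aut(H)=\{\pm1\}$, then $H$ is called asymmetric.

Suppose that $H$ has order $N\geq8$, and that one row and one column contain only ones. After deleting them, the remaining ones give the incidences of a symmetric $2$-$(N-1,N/2-1,N/4-1)$ design, called a Hadamard $2$-design. Moreover, each nonconstant row of $H$ splits the set of columns into two halves, and these halves are the blocks of a $3$-$(N,N/2,N/4-1)$ design, called a Hadamard $3$-design. When $N=2^t$, the two designs have the same parameters as the designs of points and hyperplanes of $\PG(t-1,2)$ and $\AG(t,2)$, respectively.

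The group $\Aut(H)$ has been studied for many particular matrices, for instance for the matrix of order $12$ \cite{Hall} and for matrices of the types of Paley \cite{Kantor69}, Sylvester \cite{EganFlannery} and Kimura \cite{BarreraLee}. The inverse problem asks which groups occur, and how large the objects have to be. It goes back to the theorem of Frucht on graphs \cite{Frucht}, and it is surveyed in \cite{Babai}; see \cite{Kantor18} for Steiner systems. Kantor \cite{Kantor94} proved that, for every finite group $G$, every prime power $q>3$ and every sufficiently large $d$, there are symmetric and affine designs with the parameters of $\PG(d,q)$ and $\AG(d,q)$ whose full automorphism group is $G$. The binary case is due to Merchant \cite{Merchant}. For every Hadamard order $h\geq4$, he obtained many Hadamard $2$-designs with group $G$ on
\begin{equation}\label{eq:merchant}
2^{12|G|+13}h-1
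\end{equation}
points. We know of no earlier bound for Hadamard designs which is subexponential in $|G|$. For Hadamard matrices there is a further difficulty. If $\Aut(H)$ does not split over $\{\pm1\}$, then it fixes no row, even up to sign, so it cannot come from the group of one of the two designs. We are not aware of an earlier realization of all such groups.

The obstacle to a polynomial bound is already present if we only ask that $G$ act faithfully. The collineation group of $\PG(t-1,2)$ has an element of odd prime order $p$ only if $t$ is at least the multiplicative order of $2$ modulo $p$, which can be as large as $p-1$. Thus, the action cannot in general be inherited from the classical geometry. Nor can it be free, since $p$ does not divide $2^t$. We therefore construct a Hadamard matrix on a union of regular orbits and fixed points. To this end, we tile a square array by weighing matrices whose weights are powers of two, and we turn the tiling into a Hadamard matrix. A second construction, the weaving of Craigen \cite{CraigenWeaving}, then removes all the unwanted automorphisms. For a suitable random choice of its ingredients, the woven matrix determines its own partition into blocks, and its automorphisms can be read from the smaller codes carried by the blocks.

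Our main result is Theorem \ref{thm:main}, and it has two consequences. The first one is Theorem \ref{thm:designs}. There is an absolute constant $c$ such that, for every finite group $G$, every Hadamard order $h$ and every
$$
t\geq c\log_2(2|G|),
$$
there are a Hadamard $2$-design on $2^th-1$ points and a Hadamard $3$-design on $2^th$ points with full automorphism group $G$. Hence, the exponent $12|G|+13$ in \eqref{eq:merchant} can be replaced by $O(\log(2|G|))$. The groups of prime order show that no smaller order of growth is possible. The second consequence is Theorem \ref{thm:matrices}. For every finite group $E$ and every central involution $z\in E$, there is a Hadamard matrix $H$ of order $O(|E|^6)$ with an isomorphism from $E$ onto $\Aut(H)$ which sends $z$ to $-1$.

The remaining sections are arranged as follows. Section \ref{sec:prelim} collects some facts on Hadamard codes. In Section \ref{sec:tilings}, we obtain Hadamard matrices from tilings, and in Section \ref{sec:invariant} we construct the tiling that we need. In Section \ref{sec:blocks}, we recover the blocks of a woven matrix. This is used in Section \ref{sec:asymmetric} to obtain asymmetric matrices, and in Section \ref{sec:main} to prove the main results. Section \ref{sec:conclusions} lists some questions that remain open.

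\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation and state three auxiliary results. We put $[n]=\{0,\dots,n-1\}$. The symbols $I$, $J$ and $\one$ stand for an identity matrix, an all-one matrix and an all-one vector. The support of a matrix is the set of positions of its nonzero entries. Vectors are multiplied coordinatewise.

Let a group $G$ act on a finite set $X$. A point is \emph{free} if its stabilizer is trivial. The group acts on the matrices indexed by $X$, that is, with rows and columns labelled by $X$, through $(gM)_{gx,gy}=M_{x,y}$. A matrix fixed by this action is \emph{$G$-invariant}. In a product of sets, $G$ acts trivially on every factor for which no action has been given.

A \emph{Hadamard code} on $X$ is the set $C\subseteq\{\pm1\}^X$ formed by the rows of a Hadamard matrix with column set $X$ and by their negatives. Its length is $|X|$, and its kernel is $\K(C)=\{\uu\in\{\pm1\}^X:\uu C=C\}$. A signed permutation of $X$ is an invertible linear map of $\R^X$ which sends each unit vector $\ee_x$ to some $\pm\ee_y$. Two codes are equivalent if a signed permutation maps one onto the other, and $\Aut(C)$ is the group of the signed permutations preserving $C$. If $C$ is the code of $H$, then $(P,Q)\mapsto Q$ identifies $\Aut(H)$ with $\Aut(C)$. We call $C$ asymmetric if $H$ is.

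We also use a description of $\Aut(H)$ which treats rows and columns alike. A \emph{signed row} is a row of $H$ or its negative, and a \emph{signed column} is defined in the same way. The entry at $\varepsilon$ times the row $x$ and $\varepsilon'$ times the column $y$ is $\varepsilon\varepsilon'H_{x,y}$. An automorphism is then a permutation of the signed rows together with a permutation of the signed columns, such that all the entries are preserved.

The second part of the next lemma is the usual argument with a base of logarithmic size; compare \cite{Leon}.

\begin{lemma}\label{lem:aut}
Let $C$ be a Hadamard code of length $n\geq2$.
\begin{enumerate}
\item[(i)] Let $\sigma\in\Aut(C)$ and $\varepsilon=\pm1$. If $\sigma\ee_x=\varepsilon\ee_x$ for more than $n/2$ coordinates $x$, then $\sigma=\varepsilon I$.
\item[(ii)] We have $|\Aut(C)|\leq(2n)^{\lceil2\log_2n\rceil}$.
\end{enumerate}
\end{lemma}

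\begin{proof}
In (i), for every $\cc\in C$, the codewords $\varepsilon\sigma\cc$ and $\cc$ have a positive inner product, so they are equal. Since $C$ spans $\R^n$, we get $\sigma=\varepsilon I$.

For (ii), choose $b=\lceil2\log_2n\rceil$ codewords independently and uniformly. For $x\neq y$, the product $c_xc_y$ takes the same value on all of them with probability $2^{1-b}$. Since $\binom n22^{1-b}<1$, there is a choice for which this happens for no pair $x\neq y$. A signed permutation fixing these $b$ codewords is diagonal, and hence it is $I$. Thus, an automorphism is determined by their images.
\end{proof}

The following code is known \cite{PRV}, and we include the short verification.

\begin{lemma}\label{lem:sixteen}
There is a Hadamard code $D$ of length $16$ with $\K(D)=\{\pm\one\}$.
\end{lemma}

\begin{proof}
The translates of $\{0,1,3\}$ and those of $\{0,2,3\}$ form two Fano planes on $\Z_7$ with no common line. Written multiplicatively, their extended Hamming codes are Hadamard codes $L_1$ and $L_2$ of length $8$, which are groups and satisfy $L_1\cap L_2=\{\pm\one\}$. Let
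$$
D=\{(\uu,\uu):\uu\in L_1\}\cup\{(\vv,-\vv):\vv\in L_2\}.
$$
This is a Hadamard code containing $\one$, so $\K(D)\subseteq D$. If $(\uu,\uu)\in\K(D)$, then $(\uu,-\uu)\in D$, and so $\uu=\pm\one$. If $(\vv,-\vv)\in\K(D)$, then $\vv L_1\subseteq L_2$, which is impossible because $\vv\in L_2$ and $L_1\neq L_2$.
\end{proof}

The only result that we use without proof is the following one.

\begin{theorem}[\cite{Seberry}]\label{thm:seberry}
If $q>3$ and $s>2\log_2(q-3)$ are integers, then $2^sq$ is a Hadamard order.
\end{theorem}

Since $4$ and $12$ are Hadamard orders, it follows that every positive integer $q$ divides a Hadamard order $m$ with
\begin{equation}\label{eq:multiple}
4\leq m\leq4q^3.
\end{equation}

\section{Tilings by weighing matrices}\label{sec:tilings}

In this section, we assemble disjoint weighing matrices into a Hadamard matrix. No algebraic relation between the different weighing matrices is required.

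\begin{definition}\label{def:tiling}
Let $G$ act on a finite set $X$. A \emph{tile} of weight $w$ is a matrix indexed by $X$ which becomes a weighing matrix of weight $w$ when its zero rows and columns are deleted. A \emph{tiling} is a set of tiles whose supports partition $X\times X$. It is \emph{admissible} if
\begin{enumerate}
\item[(i)] the weight of every tile is a power of two;
\item[(ii)] $G$ permutes the tiles;
\item[(iii)] for every $x\in X$, the stabilizer of $x$ fixes every tile whose row $x$ or column $x$ is nonzero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tiling}
Let $n=|X|$ be a power of two, and assume that there is an admissible tiling. Then, there is a $G$-invariant Hadamard matrix indexed by $X\times[n]$.
\end{proposition}

\begin{proof}
Fix $x\in X$, and list the tiles whose row $x$ is nonzero in nonincreasing order of weight. Their weights add up to $n$. Cut $S_n$ into consecutive groups of rows of these sizes, and let $U_{x,W}$ be the submatrix assigned to the tile $W$. If $W$ has weight $w$, then all the earlier weights are multiples of $w$. Since $S_n=S_{n/w}\otimes S_w$, we have $U_{x,W}=\uu\otimes S_w$ for a row $\uu$ of $S_{n/w}$. We make this choice for one point $x$ in each orbit, and we put $U_{gx,gW}=U_{x,W}$. This is well defined by (ii) and (iii). In the same way, we define matrices $V_{y,W}$ for the tiles whose column $y$ is nonzero. Then,
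\begin{equation}\label{eq:UV}
\sum_WU_{x,W}^TU_{x,W}=nI,\qquad V_{y,W}V_{y,W}^T=nI,\qquad V_{y,W}V_{y,W'}^T=0\quad(W\neq W').
\end{equation}

For $x,y\in X$, let $W$ be the tile whose support contains $(x,y)$, let $w$ be its weight, and put
$$
M_{x,y}=\frac{W_{x,y}}{w}\,U_{x,W}^TS_wV_{y,W}.
$$
If $U_{x,W}=\uu\otimes S_w$ and $V_{y,W}=\vv\otimes S_w$, then $M_{x,y}=W_{x,y}(\uu^T\vv)\otimes S_w$. Hence, the block matrix $M=(M_{x,y})$ has all its entries in $\{\pm1\}$, and it is $G$-invariant by construction. By \eqref{eq:UV},
$$
\sum_yM_{x,y}M_{x',y}^T=\sum_W\frac nw\Bigl(\sum_yW_{x,y}W_{x',y}\Bigr)U_{x,W}^TU_{x',W},
$$
where $W$ runs over the tiles whose rows $x$ and $x'$ are nonzero, and $w$ is the weight of $W$. The inner sum is $0$ if $x\neq x'$, and $w$ if $x=x'$. Using \eqref{eq:UV} again, we obtain $MM^T=n^2I$.
\end{proof}

\begin{example}\label{ex:single}
A \emph{unit tile} is a matrix with one entry equal to $1$ and all the other entries equal to $0$. If all the points are free, then the unit tiles form an admissible tiling, and all the blocks of $M$ have rank one, as in \cite{CraigenWeaving,Kharaghani}. On the other hand, if $G\neq1$, condition (iii) forbids a unit tile at a position formed by a fixed point and a free point. These positions have to be covered by larger tiles.
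\end{example}

\section{Invariant matrices whose order is a power of two}\label{sec:invariant}

In this section, we construct an admissible tiling of polynomial size. We start with a weighing matrix which connects fixed points with free points. Then, we raise its weight to a power of two, and finally we pack copies of the resulting matrices.

In the next two lemmas, $G$ is a group whose order $m\geq4$ is a Hadamard order. It acts on $Y=G\times[m]$ by left multiplication on the first factor, and it fixes the extra point $\infty$ of $Y^+=Y\cup\{\infty\}$. We put
$$
w=2m^2\qquad\text{and}\qquad\Delta=\{(1,0,0),(1,0,1)\}\subseteq\Z_2^3.
$$
The matrix $L$ in the following proof is the one of Kharaghani \cite{Kharaghani}.

\begin{lemma}\label{lem:seed}
There is a symmetric $G$-invariant weighing matrix $Z$ of weight $w$, indexed by $Y^+\times\Z_2^3$, which has zero diagonal and satisfies the following for all $y\in Y$ and $\zeta,\zeta'\in\Z_2^3$. The entry at $((\infty,\zeta),(\infty,\zeta'))$ is zero, and the entry at $((\infty,\zeta),(y,\zeta'))$ is nonzero if and only if $\zeta+\zeta'\in\Delta$.
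\end{lemma}

\begin{proof}
Let $\kk_g$, with $g\in G$, be the columns of a Hadamard matrix of order $m$ with $\kk_1=\one$. Let $\Pi_g$ be the permutation matrix indexed by $G$ whose ones are at the positions $(x,xg)$. The matrices
$$
L=\sum_{g\in G}\Pi_g\otimes\kk_g\kk_g^T,\qquad P=I\otimes J,\qquad Q=J\otimes I
$$
are indexed by $Y$ and are $G$-invariant. All the entries of $L$ are $\pm1$, and they are equal to $1$ on the supports of $P$ and $Q$. Hence, the matrices
$$
T_1=P-Q,\qquad T_2=Q-L,\qquad T_3=L-P
$$
have entries in $\{0,\pm1\}$. The vectors $\kk_g$ are orthogonal and $\sum_g\kk_g\kk_g^T=mI$, so
$$
LL^T=m^2I,\qquad LP^T=PP^T=mP,\qquad LQ^T=QQ^T=mQ,\qquad PQ^T=J,
$$
and $L\one=P\one=Q\one=m\one$. It follows that $T_k\one=0$, that every product $T_kT_l^T$ is symmetric, and that
$$
T_1T_1^T+T_2T_2^T+T_3T_3^T=2m^2I-2J.
$$

Extend these three matrices to $Y^+$ by zeros. Let $T_0$ have ones at the positions $(\infty,y)$ and $(y,\infty)$ with $y\in Y$, and zeros elsewhere. Then, $T_0T_k^T=0$ for $k\geq1$, and $T_0T_0^T$ is the direct sum of $J$ on $Y$ and of $m^2$ at $\infty$. Therefore, the matrices $N_0=T_0$, $N_1=T_0+T_1$, $N_2=T_2$ and $N_3=T_3$ have entries in $\{0,\pm1\}$ and satisfy
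$$
N_kN_l^T=N_lN_k^T,\qquad\sum_{k=0}^3N_kN_k^T=wI.
$$

Label the standard basis of the quaternions by $(0,0),(0,1),(1,0),(1,1)\in\Z_2^2$, and let $F_0,\dots,F_3$ be the matrices of left multiplication by these four basis elements. They are signed permutation matrices with $F_kF_l^T+F_lF_k^T=0$ for $k\neq l$. The support of $F_k$ consists of the pairs of labels whose sum is the label of the corresponding basis element. Hence, $Z_0=\sum_kN_k\otimes F_k$ is a weighing matrix of weight $w$. Its blocks at $(\infty,y)$ and $(y,\infty)$ are $F_0+F_1$, and its block at $(\infty,\infty)$ is zero. We take
$$
Z=\begin{pmatrix}0&Z_0\\Z_0^T&0\end{pmatrix},
$$
where the two halves are labelled by the first coordinate of $\Z_2^3$.
\end{proof}

Let $d=4^a$ with $a\geq1$, let $e=d^6$, and let $\oplus$ be the bitwise addition on $[d]$. An interval is a possibly empty set of consecutive integers. The next lemma combines logarithmically many commuting matrices by means of anticommuting ones, a device familiar from the asymptotic existence theory of Hadamard matrices \cite{CraigenSigned}.

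\begin{lemma}\label{lem:intervals}
Let $R,R'\subseteq[d]$ be intervals with $R\neq\emptyset$. Then, there is a $G$-invariant weighing matrix $W(R,R')$ of weight $e(w|R|+|R'|)$, indexed by $Y^+\times\Z_2^3\times[d]\times[e]$, whose entry at $((y,\zeta,x,\xi),(y',\zeta',x',\xi'))$ is nonzero if and only if either
$$
Z_{(y,\zeta),(y',\zeta')}\neq0\ \text{ and }\ x\oplus x'\in R,\qquad\text{or}\qquad(y,\zeta)=(y',\zeta')\ \text{ and }\ x\oplus x'\in R'.
$$
\end{lemma}

\begin{proof}
Call an interval of $[d]$ aligned if it has the form $b4^i+[4^i]$. To it, we attach the matrix $B$ indexed by $[d]$ which is the Kronecker product of the permutation matrix of $x\mapsto x\oplus b$ on $[4^{a-i}]$ and of $i$ copies of the matrix $J-2I$ of order $4$. The entry $B_{x,x'}$ only depends on $x\oplus x'$. It is $\pm1$ if $x\oplus x'$ lies in the interval, and $0$ otherwise. Hence, all these matrices are symmetric and commute with each other. Moreover, $B^2=4^iI$.

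Every interval is the disjoint union of its maximal aligned subintervals. Unless it is $[d]$, there are at most six of each of the lengths $1,4,\dots,4^{a-1}$. In any case, there are at most $6a$ of them. Let $N_1,\dots,N_k$, with $k\leq12a$, be the matrices $Z\otimes B$ obtained in this way from $R$, together with the matrices $I\otimes B$ obtained from $R'$. They are symmetric and $G$-invariant, they commute, and $\sum_\nu N_\nu^2=(w|R|+|R'|)I$. Their supports are disjoint, because $Z$ has zero diagonal.

The matrices
$$
\gamma_\nu=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(\nu-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(12a-\nu)}
$$
are symmetric, pairwise anticommuting signed permutation matrices of order $2^{12a}=e$. Thus, the Hadamard matrices $\Gamma_\nu=\gamma_\nu S_e$ satisfy $\Gamma_\mu\Gamma_\nu^T+\Gamma_\nu\Gamma_\mu^T=0$ for $\mu\neq\nu$. Consequently, $W(R,R')=\sum_\nu N_\nu\otimes\Gamma_\nu$ is a weighing matrix with the stated weight and support.
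\end{proof}

We now return to an arbitrary finite group.

\begin{theorem}\label{thm:invariant}
There is an absolute constant $c_1$ with the following property. Every finite group $G$ acts on a set $\Omega$ of size $2^k$, with $k\leq c_1\log_2(2|G|)$, in such a way that some point is fixed, more than three quarters of the points are free, and there is a $G$-invariant Hadamard matrix indexed by $\Omega$.
\end{theorem}

\begin{proof}
Let $m$ be a Hadamard order given by \eqref{eq:multiple} for $q=|G|$. The three required properties pass to subgroups. Hence, we may replace $G$ by $G\times\Z_{m/|G|}$, and we use the notation of Lemmas \ref{lem:seed} and \ref{lem:intervals}.

We first choose the parameters. Let $r=8w+1$, and let $d$ be the smallest power of $4$ with $d\geq8wr$. Partition $[d]$ into intervals $R_1,\dots,R_r$ of lengths $\lfloor d/r\rfloor$ or $\lceil d/r\rceil$. The integers $d/8-w|R_l|$ are at least $d/(8r)-w\geq0$, and their sum is $rd/8-wd=d/8$. Hence, we can partition $[d/8]$ into intervals $R'_1,\dots,R'_r$ with
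\begin{equation}\label{eq:weight}
w|R_l|+|R'_l|=d/8\qquad(1\leq l\leq r).
\end{equation}
Since $d\geq256m^4$, the numbers $d/(m^2+1/4)$ and $d/(m^2+1/8)$ differ by more than $1$. Let $u$ be an integer between them, and put $v=d-um^2$. Then,
\begin{equation}\label{eq:uv}
4v\leq u\leq8v.
\end{equation}
Let
$$
X=\bigl((Y\times[u])\sqcup[v]\bigr)\times\Z_2^3\times[d]\times[e].
$$
Its size is $8d^2e=8d^8$, which is a power of two. The points coming from $Y\times[u]$ are free, and those coming from $[v]$ are fixed. The latter form a positive fraction $v/d\leq1/(4m^2)$ of $X$.

Next, we define the large tiles. Choose $\theta_0,\dots,\theta_3\in\Z_2^3$ such that the sets $\Delta+\theta_b$ partition $\Z_2^3$. For $p\in[u]$, $q\in[v]$, $b\in[4]$ and $1\leq l\leq r$, consider the matrix
$$
W\bigl(R_l,\ R'_l+\lfloor p/v\rfloor d/8\bigr).
$$
It is defined because $\lfloor p/v\rfloor\leq7$ by \eqref{eq:uv}, and its weight is the power of two $ed/8$ by \eqref{eq:weight}. We turn it into a tile $W_{p,q,b,l}$ by placing its rows and columns in $X$ as follows, where $y\in Y$:
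$$
\begin{array}{c|c|c}
\text{index}&\text{as a row}&\text{as a column}\\ \hline
(y,\zeta,x,\xi)&\bigl(y,\,(p+4q+b)\bmod u,\,\zeta,x,\xi\bigr)&(y,\,p,\,\zeta+\theta_b,x,\xi)\\[1mm]
(\infty,\zeta,x,\xi)&\bigl((p+q)\bmod v,\,\zeta,x,\xi\bigr)&(q,\,\zeta+\theta_b,x,\xi)
\end{array}
$$
Both placements are injective and commute with $G$, so each of these tiles is $G$-invariant.

Fix a position of $X\times X$. Let $\bar\zeta$ be the sum of the $\Z_2^3$-coordinates of its row and its column, and let $\bar x$ be the bitwise sum of their $[d]$-coordinates. We count the quadruples $(p,q,b,l)$ whose tile covers this position.

Suppose that exactly one of the row and the column is fixed. By Lemmas \ref{lem:seed} and \ref{lem:intervals}, the position is covered if and only if $\bar\zeta\in\Delta+\theta_b$, $\bar x\in R_l$, and the coordinates in $[u]$ and $[v]$ are those given in the table. The first two conditions hold for exactly one pair $(b,l)$. If the column is fixed, then it gives $q$, and exactly one $p$ matches the row. If the row is fixed, then the column gives $p$, and exactly one $q$ matches the row. Hence, the position is covered exactly once.

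Suppose that both are free. The column gives $p$, and the row gives $4q+b$ modulo $u$. Since $4v\leq u$, this determines $q$ and $b$. For fixed $p$, $q$ and $b$, the tiles with different $l$ have disjoint supports by Lemma \ref{lem:intervals}, because $Z$ has zero diagonal. Hence, the position is covered at most once.

Suppose that both are fixed. The column gives $q$, and then the row gives $p$ modulo $v$. Since $Z$ vanishes between fixed points, we must have $\bar\zeta=\theta_b$ and $\bar x\in R'_l+\lfloor p/v\rfloor d/8$. These conditions determine $b$, $l$ and $\lfloor p/v\rfloor$, and hence also $p$. Again, the position is covered at most once.

We cover the remaining positions by unit tiles. These are permuted by $G$, and each of them joins two free points or two fixed points. Thus, every tile with a nonzero row or column at a fixed point is $G$-invariant, and the tiling is admissible. By Proposition \ref{prop:tiling}, we can take $\Omega=X\times[8d^8]$. Its size is $64d^{16}$, and $d<32wr=O(m^4)$. The bound on $k$ now follows from \eqref{eq:multiple}.
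\end{proof}

\section{The blocks of a woven matrix}\label{sec:blocks}

The matrix of Theorem \ref{thm:invariant} may have many automorphisms besides those in $G$. In this section, we prepare their removal. We recall the weaving construction of \cite{CraigenWeaving} in terms of codes, and we show that its blocks can be made recognizable.

Let $\cI$ and $\cJ$ be sets of sizes $m$ and $n$. Let $C_i$, for $i\in\cI$, be Hadamard codes on $\cJ$, and let $D_j$, for $j\in\cJ$, be Hadamard codes on $\cI$. The \emph{woven matrix} $H$ has as signed rows the pairs $(i,\cc)$ with $\cc\in C_i$, and as signed columns the pairs $(j,\dd)$ with $\dd\in D_j$. The corresponding entry is
\begin{equation}\label{eq:entry}
H\bigl((i,\cc),(j,\dd)\bigr)=c_jd_i.
\end{equation}
To obtain an actual matrix of order $mn$, we keep one codeword from each pair of opposite codewords. The inner product of the rows $(i,\cc)$ and $(i',\cc')$ is $\sum_jc_jc'_j\sum_{\dd}d_id_{i'}$. The inner sum is $m$ if $i=i'$, and $0$ otherwise. Hence, $H$ is a Hadamard matrix. The signed rows with a given $i$ form the \emph{row block} $i$, and the signed columns with a given $j$ form the \emph{column block} $j$.

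In the next lemma, a partition of the coordinates is read from a distinguished subcode, so that an automorphism induces equivalences between the codes carried by the parts. This technique is used in \cite{Bhunia} with the kernel as the subcode. Here, the subcode is a row block.

\begin{lemma}\label{lem:blocks}
Assume that an automorphism of $H$ maps some row block onto a row block. Then, there are permutations $\alpha$ of $\cI$ and $\beta$ of $\cJ$, and signs $\eta_{ij}$, such that it acts by
\begin{equation}\label{eq:blockaut}
(i,\cc)\mapsto(\alpha i,\tau_i\cc),\qquad(j,\dd)\mapsto(\beta j,\rho_j\dd),
\end{equation}
where $\tau_i\ee_j=\eta_{ij}\ee_{\beta j}$ and $\rho_j\ee_i=\eta_{ij}\ee_{\alpha i}$. In particular, $\tau_iC_i=C_{\alpha i}$ and $\rho_jD_j=D_{\beta j}$.
\end{lemma}

\begin{proof}
Distinct coordinates of a Hadamard code are orthogonal. By \eqref{eq:entry}, two signed columns therefore agree up to a common sign on a given row block if and only if they lie in the same column block. Hence, the automorphism permutes the column blocks. By the same argument with rows and columns interchanged, it permutes the row blocks. Write it as $(i,\cc)\mapsto(\alpha i,\cc')$ and $(j,\dd)\mapsto(\beta j,\dd')$. By \eqref{eq:entry}, we have $c'_{\beta j}c_j=d'_{\alpha i}d_i$. The left side does not depend on $\dd$, and the right side does not depend on $\cc$. Their common value is the required sign $\eta_{ij}$.
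\end{proof}

An automorphism of the form \eqref{eq:blockaut} is called a \emph{block automorphism}. From now on, $E$ is a finite group, $z$ is a central involution of $E$, and $G=E/\langle z\rangle$.

\begin{definition}\label{def:frame}
A \emph{frame} for $(E,z)$ is a pair $(\cI,\cJ)$ of finite sets, with an action of $G$ on $\cI$ and an action of $E$ on $\R^{\cJ}$ by signed permutations in which $z$ acts as $-I$. Thus, $G$ also acts on $\cJ$, and $E$ acts on $\R^{\cI}$ through $G$. Free points are always understood with respect to $G$. A woven matrix is \emph{equivariant} if $C_{gi}=gC_i$ and $D_{gj}=gD_j$ for all $g\in E$, $i\in\cI$ and $j\in\cJ$.
\end{definition}

On an equivariant woven matrix, $g\in E$ acts by
\begin{equation}\label{eq:action}
(i,\cc)\mapsto(gi,g\cc),\qquad(j,\dd)\mapsto(gj,\varepsilon\,g\dd),\qquad\text{where }g\ee_j=\varepsilon\ee_{gj}.
\end{equation}
This preserves \eqref{eq:entry}, and it defines a homomorphism $E\to\Aut(H)$ with $z\mapsto-1$. The homomorphism is injective if $\cI$ has a free point.

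Four signed rows, no two of them equal or opposite, form a \emph{closed quadruple} if their product is a constant vector \cite{Orrick}. Automorphisms map closed quadruples to closed quadruples.

\begin{proposition}\label{prop:random}
Let $(\cI,\cJ)$ be a frame with $m\leq n$ and $n\geq8$, and let $A$ be a Hadamard code on $\cJ$ given by a matrix of the form $S_2\otimes H_0$. Assume that more than half of the points of $\cJ$ are free, and let $\cI_0\subseteq\cI$ be a $G$-invariant set of more than $m/2$ free points. Fix the codes $D_j$, and the codes $C_i$ with $i\notin\cI_0$. For one point $i$ in each orbit of $\cI_0$, choose a signed permutation $\sigma_i$ of $\cJ$ independently and uniformly, and put $C_{gi}=g\sigma_iA$ for $g\in E$. Then, with probability at least
$$
1-32n^82^{-n/32},
$$
every automorphism of the woven matrix is a block automorphism, and the codes $C_i$ with $i\in\cI_0$ are distinct.
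\end{proposition}

\begin{proof}
Note that $8$ divides $n$, and that $C_{gi}$ is well defined because $A=-A$. Call a closed quadruple bad if it meets a row block of $\cI_0$ without being contained in it.

We first show that the conclusions hold if there is no bad quadruple. Consider the graph on the signed rows in which two of them are adjacent when they lie in a common closed quadruple. For two different rows $\uu$ and $\vv$ of $H_0$, the codewords $(\uu,\uu)$, $(\uu,-\uu)$, $(\vv,\vv)$ and $(\vv,-\vv)$ of $A$ have a constant product. This remains true after negating any of them or applying a signed permutation. Hence, each row block of $\cI_0$ is connected, and so it is a connected component. These components contain more than half of the signed rows. Therefore, every automorphism maps at least one of them onto one of them, and Lemma \ref{lem:blocks} applies. Moreover, an equality $C_i=C_{i'}$ with distinct $i,i'\in\cI_0$ would give a bad quadruple $(i,\cc),(i,\cc'),(i',\cc),(i',\cc')$.

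We now estimate the probability of a bad quadruple. Fix a lift to $E$ of each element of $G$, and label the signed row $(gi,g\sigma_i\ba)$ by $(gi,\ba)$, where $\ba\in A$. The other signed rows serve as their own labels. There are at most $(2mn)^4\leq16n^8$ quadruples of labels, and two possible values of the constant product. It is enough to show that each such choice gives a bad quadruple with probability at most $2^{-n/32}$. Fix one of them, and let $i$ be the chosen point of an orbit of $\cI_0$ met by the quadruple. We condition on all the random choices except $\sigma_i$. Write $\sigma_i$ as a permutation $\pi$ followed by the multiplication by a vector of signs $(\varepsilon_j)_{j\in\cJ}$. The permutation and the signs are independent and uniform. We distinguish cases according to the distribution of the four rows among the blocks.

If the distribution is $3+1$ or $2+1+1$, then exactly two blocks $i',i''$ contain an odd number of the rows. On the column block $j$, the product is a fixed sign times $d_{i'}d_{i''}$, which is not constant on $D_j$. Hence, the probability is zero.

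Suppose that the distribution is $2+2$, and that $gi$ is one of the two blocks. The product of the two codewords in this block takes the value $u(\pi^{-1}g^{-1}j)$ at $j$, where $u$ is a fixed function taking each of the values $\pm1$ exactly $n/2$ times. If the other block is $g'i$, then the quadruple can only be closed, with the given constant, if
\begin{equation}\label{eq:twotwo}
u(\pi^{-1}j)=u'(\pi^{-1}\gamma j)\qquad\text{for all }j\in\cJ,
\end{equation}
where $u'$ is another fixed function and $\gamma=g'^{-1}g\neq1$ in $G$. The element $\gamma$ moves more than $n/2$ points, and a cycle of length $\ell\geq2$ contains at least $\ell/3$ disjoint pairs $\{j,\gamma j\}$. Choose $n/8$ disjoint pairs of this kind. For each of them in turn, reveal $\pi^{-1}\gamma j$ and then $\pi^{-1}j$. The second value is uniform among at least $3n/4$ possibilities, of which at most $n/2$ satisfy \eqref{eq:twotwo}. Hence, the probability is at most $(2/3)^{n/8}\leq2^{-n/32}$. If the other block is not in the orbit of $i$, then all the values $u(\pi^{-1}j)$ are prescribed, and revealing $n/8$ of them gives the same bound.

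Finally, suppose that the four blocks are different. We also condition on $\pi$. Let $\Phi$ be the set of those $g\in G$ for which $gi$ is one of the four blocks, so that $1\leq|\Phi|\leq4$. Evaluating the product at one column of the block $j$, we see that $\prod_{g\in\Phi}\varepsilon_{g^{-1}j}$ must take a prescribed value. If $j$ is free, then the points $g^{-1}j$ with $g\in\Phi$ are distinct. A set $\Phi^{-1}j$ meets $\Phi^{-1}j'$ for at most $16$ points $j'$. Thus, there are at least $n/32$ free points $j$ whose sets $\Phi^{-1}j$ are pairwise disjoint. The corresponding conditions are independent, and each one has probability $1/2$.
\end{proof}

\section{Asymmetric Hadamard matrices}\label{sec:asymmetric}

In this section, we treat the smallest possible group $\{\pm1\}$. The resulting codes will be used as ingredients in the general case.

\begin{proposition}\label{prop:asymmetric}
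There is an absolute integer $s_0\geq7$ such that, for every Hadamard order $h$, there is an asymmetric Hadamard code of length $2^{s_0}h$.
\end{proposition}

\begin{proof}
Choose $s_0\geq7$ such that
\begin{equation}\label{eq:s0}
32n^82^{-n/32}+256\,(2n)^{2\lceil2\log_2n\rceil}(2/3)^{n/8}<1\qquad\text{for all }n\geq2^{s_0-4}.
\end{equation}
Let $n=2^{s_0-4}h$. Since $n/2$ is a Hadamard order, we can apply Proposition \ref{prop:random} with $G=1$ and $\cI_0=\cI=\{1,\dots,16\}$. Thus, $C_i=\sigma_iA$ for $1\leq i\leq16$. For every $D_j$, we take the code $D$ of Lemma \ref{lem:sixteen}.

We claim that the second term of \eqref{eq:s0} bounds the probability that some signed permutation $\tau\neq\pm I$ maps each of the sixteen codes $C_i$ onto one of them. For such a $\tau$, we have $\tau=\sigma_k\varphi\sigma_1^{-1}$ for some $k$ and some $\varphi\in\Aut(A)$. If $i$ is the smallest index outside $\{1,k\}$, we also have
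\begin{equation}\label{eq:conjugate}
\tau\sigma_i=\sigma_l\psi
\end{equation}
for some $l$ and some $\psi\in\Aut(A)$. Fix $k$, $l$, $\varphi$ and $\psi$, and condition on all the random choices except $\sigma_i$. This determines $\tau$. By Lemma \ref{lem:aut}(ii), it suffices to show that, if $\tau\neq\pm I$, then \eqref{eq:conjugate} has probability at most $(2/3)^{n/8}$.

If $l\neq i$, then only one of the $2^nn!$ values of $\sigma_i$ satisfies \eqref{eq:conjugate}. Let $l=i$. We may assume that $\tau$ and $\psi$ are conjugate by a signed permutation, since otherwise there is no solution. By Lemma \ref{lem:aut}(i), applied to $\psi$, for each $\varepsilon=\pm1$ there are at most $n/2$ coordinates $j$ with $\tau\ee_j=\varepsilon\ee_j$. We reveal values of $\sigma_i$ in $n/8$ steps. In each step, take a coordinate $j$ for which $\sigma_i\ee_j$ is still unknown, and write $\psi\ee_j=\varepsilon\ee_{j'}$. If $j'\neq j$, we reveal $\sigma_i\ee_{j'}$, if necessary, and then $\sigma_i\ee_j$. Here, \eqref{eq:conjugate} allows only one value of $\sigma_i\ee_j$. If $j'=j$, we reveal $\sigma_i\ee_j$, and \eqref{eq:conjugate} requires it to be an eigenvector of $\tau$ with eigenvalue $\varepsilon$. In both cases, the position of the nonzero entry of $\sigma_i\ee_j$ is uniform among at least $3n/4$ positions, and at most $n/2$ of them are allowed. This proves the claim.

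By \eqref{eq:s0}, we can choose the $\sigma_i$ so that no such $\tau$ exists and the conclusions of Proposition \ref{prop:random} hold. Consider an automorphism of the woven matrix, written as in \eqref{eq:blockaut}, and fix $j_0\in\cJ$. For every $j$, the map $\rho_{j_0}^{-1}\rho_j\in\Aut(D)$ is the multiplication by the vector $(\eta_{ij_0}\eta_{ij})_{i\in\cI}$. Since $\K(D)=\{\pm\one\}$, this vector is constant. Therefore, $\tau_i=\pm\tau_1$ and $\tau_1C_i=C_{\alpha i}$ for every $i$. It follows that $\tau_1=\pm I$. Since the codes $C_i$ are distinct, $\alpha$ is the identity. Now, $\rho_{j_0}$ is the multiplication by $(\eta_{ij_0})_{i\in\cI}$, so this vector is constant as well. Hence, $\tau_i=\tau_1$ for every $i$, and the automorphism is $\pm1$. The woven matrix has order $16n=2^{s_0}h$.
\end{proof}

\section{Prescribed automorphism groups}\label{sec:main}

We now combine the previous constructions. Throughout this section, $s_0$ is the constant chosen in \eqref{eq:s0}. We say that a Hadamard matrix $H$ \emph{realizes} $(E,z)$ if there is an isomorphism from $E$ onto $\Aut(H)$ which sends $z$ to $-1$.

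\begin{proposition}\label{prop:rigid}
Let $(\cI,\cJ)$ be a frame for $(E,z)$, with $m=|\cI|$ and $n=|\cJ|$. Assume that
\begin{enumerate}
\item[(i)] $4|G|\leq m\leq n$, and $m/2^{s_0}$ and $n/2^{s_0}$ are Hadamard orders;
\item[(ii)] more than three quarters of the points of each of $\cI$ and $\cJ$ are free;
\item[(iii)] either all the points of $\cI$ and $\cJ$ are free, or there are an $E$-invariant Hadamard code $C^*$ on $\cJ$ and a $G$-invariant Hadamard code $D^*$ on $\cI$.
\end{enumerate}
Then, there is an equivariant woven matrix of order $mn$ which realizes $(E,z)$ through the action \eqref{eq:action}, and in which $C_i=C^*$ and $D_j=D^*$ at all the points that are not free.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:asymmetric}, there are asymmetric Hadamard codes $A_1$ on $\cJ$ and $B_1$ on $\cI$. At the points that are not free, we use $C^*$ and $D^*$. For one point $j$ in each regular orbit of $\cJ$, we put $D_{gj}=gB_1$. We fix a free point $i_1\in\cI$ and put $C_{gi_1}=gA_1$. The set $\cI_0$ of the remaining free points of $\cI$ has more than $3m/4-|G|\geq m/2$ elements. By Proposition \ref{prop:random} and \eqref{eq:s0}, we can choose the codes at these points so that every automorphism of the woven matrix $H$ is a block automorphism. The matrix $H$ is equivariant, and we regard $E$ as a subgroup of $\Aut(H)$.

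The code $C_i$ is asymmetric only if $i$ is in the orbit of $i_1$. Indeed, the code $A$ of Proposition \ref{prop:random} is preserved by negating the second half of the coordinates. If $C^*$ is used, then $G\neq1$, and $E$ acts faithfully on $C^*$ because $\cJ$ has a free point.

Consider an automorphism of $H$, written as in \eqref{eq:blockaut}. The code $C_{\alpha i_1}$ is equivalent to $C_{i_1}$, so $\alpha i_1$ is in the orbit of $i_1$. After composing with an element of $E$, we may assume that $\alpha i_1=i_1$. Then, $\tau_{i_1}\in\Aut(A_1)=\{\pm I\}$. After composing with $z$, if necessary, we have $\tau_{i_1}=I$. That is, $\beta$ is the identity and $\eta_{i_1j}=1$ for every $j$. If $j$ is free, then $\rho_j\in\Aut(D_j)=\{\pm I\}$ and $\rho_j\ee_{i_1}=\ee_{i_1}$, so $\rho_j=I$. Thus, more than half of the signed columns are fixed, and the automorphism is the identity by Lemma \ref{lem:aut}(i). Hence, $\Aut(H)=E$.
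\end{proof}

In the following theorem, the homomorphism $\varphi$ need not be injective, and the bound on $t$ does not depend on $h$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $E$ be a finite group with a central involution $z$, let $H_1$ be a Hadamard matrix of order $h$, and let $\varphi:E\to\Aut(H_1)$ be a homomorphism with $\varphi(z)=-1$. Then, for every integer $t\geq c\log_2|E|$, there is a Hadamard matrix $H$ of order $2^th$ which realizes $(E,z)$. If $E=G\times\langle z\rangle$ and $\varphi$ is trivial on $G$, then we may also require that $G$ fix a signed row and a signed column of $H$.
\end{theorem}

\begin{proof}
Let $\Omega$, of size $2^k$, and the $G$-invariant Hadamard matrix $M$ be given by Theorem \ref{thm:invariant} for $G=E/\langle z\rangle$. Put $c=2c_1+2s_0$. Then, $t\geq2k+2s_0$, and so $s=t-2k-s_0$ is at least $s_0$. Let
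$$
\cI=\Omega\times[2^{s_0}]\qquad\text{and}\qquad\cJ=\Omega\times[h]\times[2^s].
$$
We regard $\varphi(g)$ as an automorphism of the code of $H_1$, and we let $g\in E$ act on $\R^{\cJ}=\R^\Omega\otimes\R^h\otimes\R^{2^s}$ as $g\otimes\varphi(g)\otimes I$. This gives a frame satisfying conditions (i) and (ii) of Proposition \ref{prop:rigid}; note that $2^k\geq|G|$, since $\Omega$ has a free point. An element $g$ maps the row $x$ of $M$ to the row $gx$. Hence, condition (iii) holds with the code $C^*$ of $M\otimes H_1\otimes S_{2^s}$ and the code $D^*$ of $M\otimes S_{2^{s_0}}$. We obtain a matrix $H$ of order $2^{2k+s_0+s}h=2^th$ which realizes $(E,z)$.

For the last assertion, we may assume that $G\neq1$. Let $x_0\in\Omega$ be a fixed point. The points $i=(x_0,0)$ and $j=(x_0,0,0)$ are fixed by $G$, so $C_i=C^*$ and $D_j=D^*$. Choose $\cc\in C^*$ and $\dd\in D^*$ whose first Kronecker factor is the row $x_0$ of $M$. Since $\varphi$ is trivial on $G$, this group acts without signs and fixes $\cc$ and $\dd$. By \eqref{eq:action}, it fixes $(i,\cc)$ and $(j,\dd)$.
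\end{proof}

\begin{theorem}\label{thm:designs}
Let $G$ be a finite group, let $h$ be a Hadamard order, and let $t\geq c\log_2(2|G|)$ be an integer. Then, there are a Hadamard $2$-design on $2^th-1$ points and a Hadamard $3$-design on $2^th$ points whose full automorphism groups are isomorphic to $G$. In particular, there are such designs with the parameters of $\PG(t-1,2)$ and of $\AG(t,2)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to $E=G\times\langle z\rangle$ and to any Hadamard matrix of order $h$, with $\varphi$ trivial on $G$. We obtain a matrix $H$ with $\Aut(H)=G\times\{\pm1\}$, where $G$ fixes a signed row and a signed column. Every element outside $G$ negates both of them, so the stabilizer of each one is exactly $G$. Normalize $H$ so that this row and this column contain only ones.

An automorphism $(P,Q)$ fixes the all-one signed row if and only if $Q$ is a permutation matrix. These matrices $Q$ are precisely the permutations of the columns which preserve the code of $H$, that is, the automorphisms of the Hadamard $3$-design. Similarly, $(P,Q)$ fixes both the all-one signed row and the all-one signed column if and only if $P$ and $Q$ are permutation matrices. These pairs are precisely the automorphisms of the Hadamard $2$-design. Hence, both groups are isomorphic to $G$. The last assertion is the case $h=1$.
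\end{proof}

\begin{remark}\label{rem:optimal}
A group of prime order $p$ can act faithfully on $2^t$ points only if $t\geq\log_2p$. Hence, the smallest $t$ for which every group of order at most $N$ is the automorphism group of a design with the parameters of $\PG(t-1,2)$ is $\Theta(\log N)$. The same holds for $\AG(t,2)$.
\end{remark}

\begin{theorem}\label{thm:matrices}
A finite group $E$ is isomorphic to the automorphism group of a Hadamard matrix if and only if it has a central involution. More precisely, let $z$ be any central involution of $E$. Then, $(E,z)$ is realized
\begin{enumerate}
\item[(i)] by a Hadamard matrix of order at most $4^{s_0}|E|^6$;
\item[(ii)] by a Hadamard matrix of order $2^th$, for every Hadamard order $h$ and every integer $t\geq|E|/2+c\log_2|E|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition is necessary because of the automorphism $-1$. Conversely, $E$ acts by left translation on the space of the functions $f:E\to\R$ with $f(zx)=-f(x)$ for all $x\in E$. Evaluation on a transversal of $\langle z\rangle$ identifies this space with $\R^G$. In this way, $E$ acts on $\R^G$ by signed permutations, $z$ acts as $-I$, and $G$ permutes the coordinates regularly.

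For (i), let $m_0\leq4|G|^3$ be a Hadamard order divisible by $|G|$, as in \eqref{eq:multiple}, and put $n=2^{s_0}m_0$. Let $\cI$ and $\cJ$ both consist of $n/|G|$ copies of $G$, with the above signed action on each copy in $\cJ$. All the points are free, so Proposition \ref{prop:rigid} gives a matrix of order $n^2\leq4^{s_0+2}|G|^6\leq4^{s_0}|E|^6$.

For (ii), consider the monomials $\chi_B(\uu)=\prod_{x\in B}u_x$ on $\{\pm1\}^G$, where $B\subseteq G$ has odd size. These $2^{|G|-1}$ functions are odd and pairwise orthogonal. Hence, their values define a Hadamard matrix of order $2^{|G|-1}$, whose signed rows are the vectors $\uu$ and whose signed columns are the functions $\pm\chi_B$. The signed permutations of $G$ act on this matrix by automorphisms, and $-I$ acts as $-1$. Taking the Kronecker product with a Hadamard matrix of order $h$, we obtain a matrix $H_1$ of order $2^{|G|-1}h$ and a homomorphism $E\to\Aut(H_1)$ with $z\mapsto-1$. The result follows from Theorem \ref{thm:main}.
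\end{proof}

\section{Conclusions and further research}\label{sec:conclusions}

Every finite group is the automorphism group of a Hadamard design with classical parameters and polynomially many points, by Theorem \ref{thm:designs}. For Hadamard matrices and binary Hadamard codes, the existence of a central involution is the only restriction on the group, and a polynomial order is again enough, by Theorem \ref{thm:matrices}.

Three questions remain open. First, our constants are large, since the proof of Theorem \ref{thm:invariant} only gives $|\Omega|=O(|G|^{192})$. We do not know the best exponent. Second, if $E$ does not split over $\langle z\rangle$, then Theorem \ref{thm:matrices} gives either a polynomial order or an order which is a power of two, but not both in general. By Theorem \ref{thm:main}, it would be enough to make $E$ act on some Hadamard matrix of order $2^t$, with $t=O(\log|E|)$ and with $z$ acting as $-1$. Third, one may ask whether the dimension in the theorem of Kantor \cite{Kantor94} can be made logarithmic in $|G|$ for every prime power $q$. Our construction does not extend directly, because Lemmas \ref{lem:seed} and \ref{lem:intervals} depend on anticommuting real matrices.

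\end{document}
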